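\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\T}{\mathrm{Teich}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\title[Monotonicity and degeneration of the Lorentzian dimension]{Monotonicity and degeneration of the Lorentzian Hausdorff dimension of anti-de Sitter structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed geodesic of a GHMC anti-de Sitter $3$-manifold gets longer along a ray of quadratic differentials. The Lorentzian Hausdorff dimension of the limit set is therefore strictly decreasing on the whole ray, and we find its exact rate of decay. We also compute this dimension on the entire deformation space, up to a factor depending only on the genus, and so characterise all the sequences along which it tends to zero.
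\end{abstract}

\maketitle

\section*{Introduction}
Let $S$ be a closed oriented surface of genus $g\geq 2$. Globally hyperbolic maximally Cauchy-compact (GHMC) anti-de Sitter structures on $S\times\R$ are the Lorentzian counterpart of quasi-Fuchsian manifolds, and they can be described in two ways. Mess (\cite{Mess}) associates to such a manifold $M$ a pair of hyperbolic metrics $(h_l,h_r)$ on $S$. Krasnov and Schlenker (\cite{KS}) associate to it a point $(h,q)\in T^*\T(S)$, which records the conformal class and the second fundamental form of the maximal surface in $M$.

Glorieux and Monclair (\cite{GM}) defined the Lorentzian Hausdorff dimension $\delta(M)\in(0,1]$ of the limit set of $M$. It equals the exponential growth rate of the number of closed geodesics. The closed geodesic in the class $\gamma\in\pi_1(S)$ has length
\[
\beta(\gamma)=\frac{\ell_l(\gamma)+\ell_r(\gamma)}{2}\ ,
\]
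where $\ell_l$ and $\ell_r$ are the length functions of $h_l$ and $h_r$.

Fix $h$ and a non-zero holomorphic quadratic differential $q_1$, and let $M_t$ be the manifold with parameters $(h,tq_1)$. Tamburelli (\cite[Theorem 3.13]{Tam}) proved that $\delta(M_t)\to0$ as $t\to+\infty$. He bounded $\delta(M_t)$ from above by the critical exponent of the induced metric on the maximal surface, and showed that this upper bound decreases with $t$. Similar monotonicity results for induced metrics are known in higher rank (\cite{OT}, \cite{ST}). They do not say whether the exponent of the representation itself decreases. Our first result settles this in anti-de Sitter geometry, one geodesic at a time.

\medskip\noindent
{\bf Theorem \ref{thm:mono}.} {\it There is a continuous positive function $\kappa$ on $(0,+\infty)$ such that the lengths $\beta_t$ of the closed geodesics of $M_t$ satisfy
\[
\kappa(t)\leq t\frac{d}{dt}\log\beta_t(\gamma)\leq\frac12-\kappa(t)
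\]
for all $t>0$ and $\gamma\neq1$. The function $\delta(M_t)$ is continuous and strictly decreasing on $[0,+\infty)$, while $\sqrt t\,\delta(M_t)$ is strictly increasing.}

\medskip
The lower bound cannot be proved for $\ell_l$ and $\ell_r$ separately, because every change of a hyperbolic structure shortens some curve (\cite{Th}). We work instead in the spacetime. After a suitable rescaling of the time coordinate, the $t$-derivative of the Lorentzian metric turns out to be positive definite on a region containing all closed geodesics. The closest earlier results that we know are Wolf's formula for the Hessian of length (\cite{W2}), which corresponds to the limit $t\to0$, and Glorieux's use of convexity of length to obtain monotonicity along sequences of opposite Dehn twists (\cite{Gl1}).

Next we identify the limit of $\sqrt t\,\delta(M_t)$. For $q\neq0$, write $iq=(dx+i\,dy)^2$ away from the zeros. Let $\delta_1(q)$ be the critical exponent of the singular Finsler metric $|dx|+|dy|$, and let $\sys(q)$ be the systole of the flat metric $|q|$.

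\medskip\noindent
{\bf Theorem \ref{thm:flat}.} {\it There is a constant $C$, depending only on $g$, such that the manifold $M$ with parameters $(h,q)$, $q\neq0$, satisfies
\[
\frac{\delta_1(q)}{1+C/\sys(q)}\leq\delta(M)<\delta_1(q)\ .
\]
In particular, $\delta(M_t)=\delta_1(q_1)\,t^{-1/2}+O(t^{-1})$ as $t\to+\infty$.}

\medskip
For a fixed curve, the limit of $\beta_t(\gamma)/\sqrt t$ is due to Wolf (\cite{W1}); see \cite{LTW}, \cite{Reid} and \cite{Ma} for analogues in higher rank. The leading term along a fixed ray could also be deduced from Wolf's theorem and the continuity of the critical exponent on filling currents (\cite{Gl2}). What Theorem \ref{thm:flat} adds is an error term that is uniform over the whole deformation space.

Finally, we consider arbitrary degenerations. In \cite{Tam} it is asked whether $\delta(M)$ can be coarsely estimated from Mess' parameters. For non-commuting $a,b\in\pi_1(S)$, put $K(a,b)=\beta(a)+\beta(b)+\beta(ab)$, and define
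\[
\Theta(M)=\sup_{ab\neq ba}\frac{\log\big(2+K(a,b)/\beta(a)\big)}{K(a,b)}\ .
\]
This number depends only on the function $\ell_l+\ell_r$.

\medskip\noindent
{\bf Theorem \ref{thm:coarse}.} {\it There is a constant $C$, depending only on $g$, such that every GHMC anti-de Sitter structure $M$ on $S\times\R$ satisfies
\[
\tfrac1{14}\min\{1,\Theta(M)\}\leq\delta(M)\leq C\min\{1,\Theta(M)\}\ .
\]}

\noindent
{\bf Corollary \ref{cor:criterion}.} {\it Let $M_n$ be any sequence of GHMC anti-de Sitter structures on $S\times\R$. Then $\delta(M_n)\to0$ if and only if
\[
\inf_{ab\neq ba}\frac{\beta_n(a)+\beta_n(b)+\beta_n(ab)}{\log\big(2+1/\beta_n(a)\big)}\longrightarrow+\infty\ .
\]}

The best previous estimate of this kind that we know is due to Martone and Zhang (\cite{MZ}), and holds for a much larger class of representations. Their upper and lower bounds differ by a factor of the order of the logarithm of the ratio between two systoles. Accordingly, their criterion for $\delta\to0$ assumes that the systole is bounded below. In the anti-de Sitter case, Theorem \ref{thm:coarse} closes the gap and Corollary \ref{cor:criterion} removes the assumption. Our lower bound uses free semigroups, as in \cite{BCG}. The idea of counting separately the windings around short curves in the upper bound is already in \cite{MZ}.

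We do not compute the term of order $t^{-1}$ in $\delta(M_t)$. We also leave open whether the width of the convex core and the H\"older exponent, the two other quantities studied in \cite{Tam}, are monotone along rays.

\subsection*{Outline of the paper}
Section \ref{sec:background} collects the facts that we quote. Monotonicity is proved in Section \ref{sec:mono}, the comparison with the flat metric in Section \ref{sec:flat}, and the coarse formula in Section \ref{sec:coarse}.

\section{Background}\label{sec:background}
In this section we fix notation and state the known results that we use. We write $\Gamma=\pi_1(S)$, and $\tilde S$ for the universal cover of $S$. Distances are always measured in $\tilde S$. The letters $c,C,C_1,C_2$ denote positive constants depending only on $g$, unless we say otherwise.

\subsection{GHMC anti-de Sitter manifolds}
We work in the quadric $\{\langle p,p\rangle=-1\}\subset\R^{2,2}$, which is a double cover of $AdS_3$. By \cite{Mess}, the holonomy of a GHMC manifold $M$ is a pair $\rho=(\rho_l,\rho_r)$ of Fuchsian representations. They are the holonomies of $h_l$ and $h_r$. The group $\rho(\Gamma)$ preserves an acausal circle $\Lambda$ of isotropic lines, called the limit set. The universal cover of $M$ is the set of points of $AdS_3$ that are orthogonal to no point of $\Lambda$.

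For $\gamma\neq1$, the eigenvalues of $\rho(\gamma)$ on $\R^{2,2}$ have moduli $e^{\pm\beta(\gamma)}$ and $e^{\pm(\ell_l(\gamma)-\ell_r(\gamma))/2}$. The first two are simple. Their eigenlines belong to $\Lambda$ and are the endpoints of a space-like geodesic in the convex hull of $\Lambda$, the \emph{axis} of $\gamma$. The axis projects to a closed geodesic of $M$ of length $\beta(\gamma)$ (\cite{Gl1}, \cite[Section 2]{Tam}).

\subsection{Maximal surfaces}
The manifold with parameters $(h,q)$ contains a unique closed maximal space-like surface. Its induced metric $I$ is conformal to the hyperbolic metric $h$, and its second fundamental form is $II=\Re(q)$ (\cite{KS}). The shape operator $B=I^{-1}II$ has eigenvalues $\pm\lambda$, where $\lambda=\|q\|_I$. Writing $I=e^{2u}h$, the Gauss equation reads
\begin{equation}\label{eq:PDE}
\Delta_hu=e^{2u}-e^{-2u}\|q\|_h^2-1\ .
\end{equation}
The same equation holds if $h$ is replaced by any conformal metric of curvature $-1$ on an open set. Evaluating \eqref{eq:PDE} at a minimum of $u$ gives $I\geq h$. Moreover $\lambda<1$, that is $I>|q|$, and along a ray $tq_1$ the solution $u_t$ is smooth in $t$ (\cite[Propositions 1.2 and 3.5]{Tam}). We put $\lambda_*=\max_S\lambda<1$.

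Let $J$ be the complex structure of $h$ and $E$ the identity. By \cite[Section 3]{KS}, the two metrics in Mess' parameterisation are
\begin{equation}\label{eq:hlr}
h_l,\,h_r=I\big((E\pm JB)\,\cdot\,,(E\pm JB)\,\cdot\,\big)\ .
\end{equation}
The operator $JB$ is self-adjoint with eigenvalues $\pm\lambda$. Hence $h_l+h_r=2(1+\lambda^2)I\leq4I$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:betaI}
\beta(\gamma)\leq\sqrt2\,d_I(x,\gamma x)\qquad\text{for all }x\in\tilde S,\ \gamma\in\Gamma\ .
\end{equation}

\subsection{Critical exponents}
Choose any points $o_l,o_r\in\h^2$ and put
\[
D(\gamma)=\tfrac12\big(d(o_l,\rho_l(\gamma)o_l)+d(o_r,\rho_r(\gamma)o_r)\big)\ .
\]
The Lorentzian Hausdorff dimension $\delta(M)$ of $\Lambda$ is the critical exponent of $\rho$ (\cite[Theorem 1.1]{GM}). It can be computed by counting either conjugacy classes or group elements (see \cite{Gl1}, \cite{Gl2}, \cite{GMT}):
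\begin{equation}\label{eq:delta}
\begin{aligned}
\delta(M)&=\limsup_{R\to+\infty}\frac1R\log\#\{[\gamma]\ |\ \beta(\gamma)\leq R\}\\
&=\limsup_{R\to+\infty}\frac1R\log\#\{\gamma\ |\ D(\gamma)\leq R\}\ .
\end{aligned}
\end{equation}
Let $\delta(I)$ be the exponent of convergence of $\sum_\gamma e^{-s\,d_I(x,\gamma x)}$. By \cite[Lemma 3.12 and Corollary 3.16]{Tam},
\begin{equation}\label{eq:deltaI}
\delta(M)\leq\delta(I)\leq1\ .
\end{equation}

\section{Monotonicity along rays}\label{sec:mono}
In this section we compute the derivative of the length of a closed geodesic along a ray and show that it is positive.

\subsection{Position of the closed geodesics}
We first check that the axes stay at distance less than $\pi/4$ from the maximal surface. Bounds of this type are familiar (compare \cite{Seppi}); we prove the version that we need.

Lift the maximal surface to an equivariant map $F$ from $\tilde S$ to the quadric. Let $N$ be its unit normal, chosen so that $dN=dF\circ B$. Then $\Hess\,F=I\,F+II\,N$. For $p\in\R^{2,2}$ put $f_p=-\langle F,p\rangle$ and $n_p=-\langle N,p\rangle$. With gradients and Hessians taken for $I$, we have
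\begin{equation}\label{eq:fn}
\begin{gathered}
p=f_pF+n_pN-dF(\nabla f_p)\ ,\qquad|\nabla f_p|^2=f_p^2+n_p^2+\langle p,p\rangle\ ,\\
\nabla n_p=B\nabla f_p\ ,\qquad\Hess\,f_p=f_p\,I+n_p\,II\ .
\end{gathered}
\end{equation}
If $\xi$ spans a line of $\Lambda$, then $f_\xi$ never vanishes. Let $\hat\Lambda$ be the $\Gamma$-invariant cone of those $\xi$ for which $f_\xi>0$.

\begin{lemma}\label{lm:height}
For every $\xi\in\hat\Lambda$ we have $|n_\xi|\leq\lambda_*f_\xi$.
\end{lemma}
\begin{proof}
The ratio $n_\xi(x)/f_\xi(x)$ defines a continuous function on the compact space $(\tilde S\times\Lambda)/\Gamma$. Let $k$ be its maximum or its minimum, attained at $(x,\xi)$. At $x$ we have $\nabla n_\xi=k\nabla f_\xi$, that is $B\nabla f_\xi=k\nabla f_\xi$. Since $|\nabla f_\xi|^2=f_\xi^2+n_\xi^2>0$, the number $k$ is an eigenvalue of $B$.
\end{proof}

\begin{lemma}\label{lm:projection}
Let $p$ be a point of the quadric that is a sum of two vectors of $\hat\Lambda$. Then $f_p$ has a unique critical point $x$, which is non-degenerate, and
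\[
p=\cos r\,F(x)+\sin r\,N(x)\qquad\text{with}\quad|r|\leq\arctan\lambda_*<\pi/4\ .
\]
\end{lemma}
\begin{proof}
By linearity, $f_p>0$ and $|n_p|\leq\lambda_*f_p$. By \eqref{eq:fn}, $2f_p^2\geq f_p^2+n_p^2\geq1$, and so
\[
\Hess\,f_p\geq(1-\lambda_*^2)f_p\,I\geq\frac{1-\lambda_*^2}{\sqrt2}\,I\ .
\]
Since $I$ is complete, $f_p$ has exactly one critical point. At that point $p=f_pF+n_pN$ and $f_p^2+n_p^2=1$.
\end{proof}

\subsection{Variation of the length spectrum}
We now fix a ray $(h,tq_1)$ with $q_1\neq0$. A dot denotes the derivative in $t$, and $\nu_t=t\dot u_t$. The following bounds are contained in \cite[Section 3.3]{Tam}, apart from the strictness of the first one; see also \cite{W1}.

\begin{lemma}\label{lm:nu}
For $t>0$ we have $0<\nu_t<1/2$ on $S$.
\end{lemma}
\begin{proof}
Let $P=2(1+\lambda^2)-\Delta_{I_t}$. Differentiating \eqref{eq:PDE} gives $P\nu_t=2\lambda^2$, and hence $P(\frac12-\nu_t)=1-\lambda^2$. Both right-hand sides are non-negative and not identically zero, so the strong maximum principle applies.
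\end{proof}

The maps $F_t,N_t$ solve a linear system whose coefficients are smooth in $t$. We can therefore choose them, and hence the holonomy $\rho_t$, smoothly in $t$. The key step is to use as time coordinate not the distance $r$ from the maximal surface, but
\[
\zeta=t\tan r\ .
\]
For $|\zeta|<t$, put $r=\arctan(\zeta/t)$ and $\Phi_t(x,\zeta)=\cos r\,F_t(x)+\sin r\,N_t(x)$. The anti-de Sitter metric pulls back by $\Phi_t$ to a $\Gamma$-invariant tensor, which descends to $S\times(-t,t)$:
\[
G_t=\cos^2r\;I_t\big((E+\tan r\,B_t)\,\cdot\,,(E+\tan r\,B_t)\,\cdot\,\big)-dr^2\ .
\]
Here $\tan r\,B_t=\zeta e^{-2u_t}h^{-1}\Re(q_1)$. At a given point of $S$, let $\omega_\pm$ be an $h$-orthonormal coframe that diagonalises $h^{-1}\Re(q_1)$. It does not depend on $t$. Then
\[
G_t=\theta_+^2+\theta_-^2-dr^2\ ,\qquad\theta_\pm=\cos r\;e^{u_t}(1\pm m)\,\omega_\pm\ ,\qquad dr=\frac{\cos^2r}{t}\,d\zeta\ ,
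\]
where $m=\zeta e^{-2u_t}\|q_1\|_h=\lambda\tan r$. As $|m|<1$, the tensor $G_t$ is a Lorentzian metric and $\Phi_t$ is a local isometry.

\begin{prop}\label{prop:Gdot}
The derivative of $G_t$ at fixed $(x,\zeta)$ is given by
\[
\frac t2\,\dot G_t=\sum_\pm\Big(\sin^2r+\nu_t\,\frac{1\mp m}{1\pm m}\Big)\theta_\pm^2+\cos(2r)\,dr^2\ .
\]
In particular, $\dot G_t$ is positive definite on $S\times(-t,t)$.
\end{prop}
\begin{proof}
At fixed $(x,\zeta)$ we have $t\dot r=-\sin r\cos r$ and $t\dot m=-2\nu_tm$. Therefore
\begin{align*}
t\,\partial_t\log\big(\cos r\;e^{u_t}(1\pm m)\big)&=\sin^2r+\nu_t\mp\frac{2\nu_tm}{1\pm m}=\sin^2r+\nu_t\,\frac{1\mp m}{1\pm m}\ ,\\
t\,\partial_t\log\big(t^{-1}\cos^2r\big)&=2\sin^2r-1=-\cos(2r)\ .
\end{align*}
This gives the formula. Positivity follows from $\nu_t>0$, $|m|<1$ and $|r|<\pi/4$.
\end{proof}

\begin{teo}\label{thm:mono}
There is a continuous positive function $\kappa$ on $(0,+\infty)$ such that
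\[
\kappa(t)\leq t\frac{d}{dt}\log\beta_t(\gamma)\leq\frac12-\kappa(t)
\]
for all $t>0$ and $\gamma\neq1$. The function $\delta(M_t)$ is continuous and strictly decreasing on $[0,+\infty)$, while $\sqrt t\,\delta(M_t)$ is strictly increasing.
\end{teo}
\begin{proof}
With $\lambda_*=\lambda_*(t)$, set
\[
\kappa(t)=\frac{1-\lambda_*}{1+\lambda_*}\;\min_S\min\Big\{\nu_t,\ \frac12-\nu_t\Big\}\ .
\]
This function is continuous, and it is positive by Lemma \ref{lm:nu}.

\emph{Lower bound.} The eigenvalues $e^{\pm\beta_t(\gamma)}$ of $\rho_t(\gamma)$ are simple. So there are eigenvectors $\xi_t^\pm\in\hat\Lambda_t$, smooth in $t$, with $\langle\xi_t^+,\xi_t^-\rangle=-1/2$. The axis of $\gamma$ is parameterised by
\[
p_t(s)=e^{s\beta_t(\gamma)}\xi_t^++e^{-s\beta_t(\gamma)}\xi_t^-\ ,\qquad p_t(s+1)=\rho_t(\gamma)p_t(s)\ .
\]
Lemma \ref{lm:projection} gives $p_t(s)=\Phi_t(x_t(s),\zeta_t(s))$ with $|\zeta_t(s)|\leq t\lambda_*$. By non-degeneracy of the critical point, $(x_t(s),\zeta_t(s))$ is smooth in $(t,s)$. By its uniqueness, $x_t(s+1)=\gamma x_t(s)$ and $\zeta_t(s+1)=\zeta_t(s)$.

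We thus have a smooth family of closed curves $c_t$ in $S\times\R$, where $c_t$ is a space-like geodesic of $G_t$ of length $\beta_t(\gamma)$. A closed geodesic is a critical point of the length, so only the variation of the metric contributes to $\dot\beta_t(\gamma)$. If $v$ is the unit tangent vector, we get
\[
t\dot\beta_t(\gamma)=\int_{c_t}\frac t2\,\dot G_t(v,v)\ .
\]
Now $\theta_+(v)^2+\theta_-(v)^2=1+dr(v)^2\geq1$ and $|m|\leq\lambda_*$. By Proposition \ref{prop:Gdot}, the integrand is at least $\kappa(t)$.

\emph{Upper bound.} By \eqref{eq:hlr}, at each point $h_{l,t}=\sum_\pm e^{2u_t}(1\pm\lambda)^2\eta_\pm^2$ for a coframe $\eta_\pm$ independent of $t$. Since $\lambda=te^{-2u_t}\|q_1\|_h$, we have $t\dot\lambda=(1-2\nu_t)\lambda$. Therefore
\[
t\,\partial_t\log\big(e^{u_t}(1\pm\lambda)\big)=\frac12-\Big(\frac12-\nu_t\Big)\frac{1\mp\lambda}{1\pm\lambda}\leq\frac12-\kappa(t)\ .
\]
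The first variation formula yields $t\dot\ell_{l,t}(\gamma)\leq(\frac12-\kappa(t))\ell_{l,t}(\gamma)$. The same holds for $\ell_{r,t}$, and hence for $\beta_t$.

\emph{The dimension.} Let $0<t<t'$ and $k=\int_t^{t'}\kappa(s)\,ds/s>0$. Integrating gives $e^k\beta_t\leq\beta_{t'}\leq e^{-k}\sqrt{t'/t}\,\beta_t$ for all $\gamma$ at once. By \eqref{eq:delta},
\[
e^k\sqrt{t/t'}\;\delta(M_t)\leq\delta(M_{t'})\leq e^{-k}\delta(M_t)\ .
\]
This proves the claims on $(0,+\infty)$. They extend to $t=0$, because $h_{l,t}$ and $h_{r,t}$ converge uniformly to $h$ as $t\to0$.
\end{proof}

\section{Comparison with the flat metric}\label{sec:flat}
In this section we compare $\beta$ with a length function that depends only on $q\neq0$. Let $z=x+iy$ be a local coordinate with $iq=dz^2$, and let $L_q(\gamma)$ be the infimum of $\int(|dx|+|dy|)$ over the closed curves in the class $\gamma$. A geodesic representative of $\gamma$ for the flat metric $|q|$ minimises both $\int|dx|$ and $\int|dy|$ (\cite[\S24]{Str}). Its flat length $\ell_q(\gamma)$ satisfies $\ell_q\leq L_q\leq\sqrt2\,\ell_q$. Therefore
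\[
\delta_1(q)=\limsup_{R\to+\infty}\frac1R\log\#\{[\gamma]\ |\ L_q(\gamma)\leq R\}
\]
is finite and positive. We write $d_q$ for the flat distance on $\tilde S$, which is CAT(0), and $Z\subset\tilde S$ for the set of zeros of $q$.

Outside $Z$, put $I=e^{2\varphi}|q|$. Then $\varphi>0$ and $\lambda=e^{-2\varphi}$. Up to exchanging $l$ and $r$, formula \eqref{eq:hlr} becomes
\begin{equation}\label{eq:hflat}
h_l=4\big(dx^2+\sinh^2\varphi\,|dz|^2\big)\ ,\qquad h_r=4\big(dy^2+\sinh^2\varphi\,|dz|^2\big)\ .
\end{equation}

\subsection{Local estimates for the induced metric}
The estimates below are in the spirit of \cite{W1} and \cite{Min}. They rest on a variant of the Ahlfors--Schwarz lemma, which also holds for $q=0$.

\begin{lemma}\label{lm:schwarz}
Let $U\subset\tilde S$ be a relatively compact, simply connected domain with Poincar\'e metric $h_U$. Then $I\leq\big(1+\sup_U\|q\|_{h_U}\big)h_U$ on $U$.
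\end{lemma}
\begin{proof}
Write $I=e^{2w}h_U$. Since $w\to-\infty$ at $\partial U$, the function $w$ has a maximum in $U$. At that point, \eqref{eq:PDE} gives $e^{2w}(e^{2w}-1)\leq\|q\|^2_{h_U}$, and so $e^{2w}\leq1+\|q\|_{h_U}$.
\end{proof}

\begin{lemma}\label{lm:local}
Let $p,p'\in\tilde S$ and $R>0$.
\begin{enumerate}
\item If $d_q(p,Z)\geq R$, then $\sinh\varphi(p)\leq2/R^2$.
\item If $R\leq\min\{2,\sys(q)/2\}$ and $d_q(p,p')\leq R/2$, then $d_I(p,p')\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the open flat ball of radius $R$ centred at $p$.

(1) Here $U$ is a Euclidean disc, so $h_U\geq4R^{-2}|q|$, with equality at $p$. Lemma \ref{lm:schwarz} gives $e^{2\varphi(p)}\leq1+4/R^2$. Then $\sinh\varphi(p)\leq e^{\varphi(p)}-1\leq2/R^2$.

(2) Here $U$ embeds in $S$, so it contains at most $4g-4$ zeros, counted with multiplicity. A zero of order $k$ is a cone point of angle $(k+2)\pi$. Hence the flat area of $U$ is at most $(2g-1)\pi R^2$.

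Uniformise $U$ by the unit disc, sending any given point to the origin. The mean value inequality shows that $\|q\|_{h_U}\leq\frac1{4\pi}\int_U|q|\leq C$ at that point. Thus $I\leq Ch_U$ by Lemma \ref{lm:schwarz}.

The flat segment $[p,p']$ is at distance at least $R/2$ from $\partial U$. Testing extremal length with the metric $|q|$ shows that the annulus $U\setminus[p,p']$ has modulus at least $(R/2)^2/\int_U|q|\geq c$. By Gr\"otzsch's theorem (\cite[Chapter 4]{Ahl}), the $h_U$-distance between $p$ and $p'$ is at most $C$.
\end{proof}

\subsection{Asymptotics of the Lorentzian Hausdorff dimension}

\begin{prop}\label{prop:flat}
For every $\gamma\neq1$ we have
\[
L_q(\gamma)\leq\beta(\gamma)\leq\Big(1+\frac{C}{\sys(q)}\Big)L_q(\gamma)\ .
\]
\end{prop}
\begin{proof}
The first inequality follows from $h_l\geq4dx^2$ and $h_r\geq4dy^2$.

For the second, write $\varsigma=\sys(q)$. Cut a flat geodesic representative of $\gamma$ into at most $9\ell_q(\gamma)/\varsigma$ segments of length at most $\varsigma/8$. Let $\alpha:[0,b]\to\tilde S$ be a lift of one of them, with unit speed. It is enough to prove
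\begin{equation}\label{eq:segment}
d_{h_l}(\alpha(0),\alpha(b))\leq2\int_\alpha|dx|+C
\end{equation}
and the analogous inequality for $h_r$ and $|dy|$. Indeed, summing over the segments then gives $\beta(\gamma)\leq L_q(\gamma)+C\ell_q(\gamma)/\varsigma$.

If $\varsigma\leq4$, then \eqref{eq:segment} follows from $h_l\leq4I$ and Lemma \ref{lm:local}(2) with $R=\varsigma/2$.

Suppose that $\varsigma>4$. There are $k\leq4g-4$ zeros at distance less than $\varsigma/4$ from $\alpha(0)$. Let $\alpha(s_1),\dots,\alpha(s_k)$ be their nearest-point projections to $\alpha$, and put $s_0=0$. The projection is $1$-Lipschitz, and all other zeros are at distance at least $\varsigma/8\geq b$ from $\alpha$. Therefore
\[
d_q(\alpha(s),Z)\geq\min_{0\leq j\leq k}|s-s_j|\qquad\text{for all }s\in[0,b]\ .
\]
The set where this minimum is at most $1/2$ can be cut into at most $4g-3$ intervals of length at most $1$. By Lemma \ref{lm:local}(2) with $R=2$, the endpoints of each of them are at $h_l$-distance at most $C$.

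On the rest of $\alpha$, formula \eqref{eq:hflat} bounds the length element of $h_l$ by $2|dx|+2\sinh\varphi\,|dz|$. By Lemma \ref{lm:local}(1), the integral of $\sinh\varphi$ over this part is at most
\[
\sum_{j=0}^k\int_{|s-s_j|\geq1/2}\frac{2\,ds}{|s-s_j|^2}\leq8(4g-3)\ .
\]
This proves \eqref{eq:segment}. The argument for $h_r$ is the same.
\end{proof}

\begin{teo}\label{thm:flat}
The manifold $M$ with parameters $(h,q)$, $q\neq0$, satisfies
\[
\frac{\delta_1(q)}{1+C/\sys(q)}\leq\delta(M)<\delta_1(q)\ .
\]
In particular, $\delta(M_t)=\delta_1(q_1)\,t^{-1/2}+O(t^{-1})$ as $t\to+\infty$.
\end{teo}
\begin{proof}
Proposition \ref{prop:flat} and \eqref{eq:delta} give the two inequalities, with $\leq$ in place of $<$. We have $\delta_1(tq_1)=t^{-1/2}\delta_1(q_1)$ and $\sys(tq_1)=t^{1/2}\sys(q_1)$. This gives the expansion, and also the bound $\sqrt t\,\delta(M_t)\leq\delta_1(q_1)$ for all $t$. The left-hand side is strictly increasing by Theorem \ref{thm:mono}, so equality never holds.
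\end{proof}

\begin{cor}
Along every ray, $t\mapsto\delta(M_t)$ is a decreasing homeomorphism from $[0,+\infty)$ onto $(0,1]$.
\end{cor}
\begin{proof}
Combine Theorems \ref{thm:mono} and \ref{thm:flat} with $\delta(M_0)=1$.
\end{proof}

\begin{oss}
In the proof of \cite[Theorem 3.13]{Tam}, the critical exponent of $t|q_1|$ is said to scale like $t^{-1}$. The correct factor is $t^{-1/2}$. This does not affect the conclusion drawn there.
\end{oss}

\section{A coarse formula}\label{sec:coarse}
In this section $M$ is an arbitrary GHMC manifold, with parameters $(h,q)$. We compare $\delta(M)$ with
\[
\Theta(M)=\sup_{ab\neq ba}\frac{\log\big(2+K(a,b)/\beta(a)\big)}{K(a,b)}\ ,\qquad K(a,b)=\beta(a)+\beta(b)+\beta(ab)\ .
\]
Since $K(a,b)\geq\beta(a)$, the term indexed by $(a,b)$ is at most $\log3/\beta(a)$. Thus $\Theta(M)$ is finite.

\subsection{The lower bound}

\begin{lemma}\label{lm:basepoint}
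Let $a,b$ be non-commuting elements of a cocompact torsion-free Fuchsian group, and let $k=\ell(a)+\ell(b)+\ell(ab)$, where $\ell$ is the translation length. There is a point $o\in\h^2$ such that, for all $j\geq1$,
\[
d(o,bo)\leq k+3\qquad\text{and}\qquad d(o,a^jo)\leq k+3+2\log j+j\ell(a)\ .
\]
\end{lemma}
\begin{proof}
If $o$ is at distance $w_a$ from the axis of $a$, then
\begin{equation}\label{eq:displ}
\sinh\frac{d(o,a^jo)}2=\sinh\frac{j\ell(a)}2\,\cosh w_a\ .
\end{equation}
We have $\sinh(jx)\leq je^{jx}\sinh x$ for $x\geq0$, and $\operatorname{arcsinh}(Ay)\leq\log A+\operatorname{arcsinh}y$ for $A\geq1$ and $y\geq0$. It follows that $d(o,a^jo)\leq d(o,ao)+2\log j+j\ell(a)$. So it is enough to find a point moved at most $k+3$ by both $a$ and $b$.

If the axes cross, take their intersection. Otherwise they have a common perpendicular, of length $w$. If $d(o,ao)>d(o,bo)$ all along it, take its endpoint on the axis of $a$; the opposite case is symmetric. In the remaining case, some point $o$ of the perpendicular satisfies $d(o,ao)=d(o,bo)=d_0$. The trace formula
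\[
\cosh\frac{\ell(ab)}2=\Big|\cosh\frac{\ell(a)}2\cosh\frac{\ell(b)}2\pm\sinh\frac{\ell(a)}2\sinh\frac{\ell(b)}2\cosh w\Big|\ ,
\]
together with \eqref{eq:displ} and $\cosh w_a\cosh w_b\leq\cosh w$, gives
\[
\sinh^2\frac{d_0}2\leq\sinh\frac{\ell(a)}2\sinh\frac{\ell(b)}2\cosh w\leq2e^{k/2}\ .
\]
Hence $e^{d_0/2}\leq4e^{k/4}$, and $d_0\leq k+3$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\delta(M)\geq\frac1{14}\min\{1,\Theta(M)\}$.
\end{prop}
\begin{proof}
Fix non-commuting $a,b\in\Gamma$. Put $K=K(a,b)$ and $n=\lceil2+K/\beta(a)\rceil$, so that $n\geq3$ and $n\beta(a)\leq4K$. Choose the base points $o_l,o_r$ in the definition of $D$ by Lemma \ref{lm:basepoint}. The function $D$ is subadditive, so for $1\leq j\leq n$ we have
\[
D(a^jb)\leq2K+6+2\log n+n\beta(a)\leq6K+8\log n\ .
\]
Two non-commuting elements of $\Gamma$ freely generate a free group. Hence the $n$ elements $a^jb$ freely generate a free semigroup. Counting their products in \eqref{eq:delta}, we obtain
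\[
\delta(M)\geq\frac{\log n}{6K+8\log n}\geq\frac1{14}\min\Big\{1,\frac{\log(2+K/\beta(a))}{K}\Big\}\ .\qedhere
\]
\end{proof}

\subsection{The upper bound}
We identify $(\tilde S,h)$ with $\h^2$. In this subsection, $B(p,R)$ is an open ball for the metric $h$. Consider the thick part
\[
T=\{x\in\tilde S\ |\ d_h(x,\gamma x)\geq1\ \text{ for all }\gamma\neq1\}\ .
\]
By the Margulis lemma (\cite[Chapter 4]{Bus}), each component of $\tilde S\setminus T$ has the form $\{x\ |\ d_h(x,ax)<1\}$ for a primitive $a\in\Gamma$.

There is $R_1$, depending only on $g$, such that every $x\in T$ is moved at most $R_1$ by two non-commuting primitive elements. Indeed, suppose that all elements moving $x$ at most $2R$ lie in one cyclic group $\langle a\rangle$. Then the $R$-ball around $x$ in $\h^2/\langle a\rangle$ embeds in $S$. Along the ray from $x$ that points away from the core geodesic, the injectivity radius is at least $1/2$. For $R\geq1$ the ball thus has area at least $cR$, which bounds $R$. Passing to primitive roots does not increase displacements.

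Put $R_0=R_1+6$. For $p\in T$ define
\[
\cA(p)=\{a\in\Gamma\text{ primitive}\ |\ d_h(p,ap)\leq R_0\}\ ,\qquad\sigma(p)=1+\sup_{B(p,R_0+1)}\|q\|_h^{1/2}\ .
\]
The orbit of $p$ is $1$-separated, so $\#\cA(p)\leq C$. The next lemma says that $\sigma(p)$ is the scale of the metric $I$ near $p$.

\begin{lemma}\label{lm:scale}
Let $p\in T$.
\begin{enumerate}
\item If $d_h(p,x)\leq R_0$, then $d_I(p,x)\leq C\sigma(p)$.
\item Every path from $\overline{B(p,1)}$ to $\partial B(p,2)$ has $I$-length at least $c\,\sigma(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $U=B(p,R_0+1)$ we have $h_U\geq h$ on $U$, and $h_U\leq Ch$ on $B(p,R_0)$. Now apply Lemma \ref{lm:schwarz}.

(2) Since $I\geq h$ and $I\geq|q|$, it is enough to show that the $|q|$-length of the path is at least $c\,(\sigma(p)-1)$. We may assume that $q\neq0$. We first prove that for every $R>0$
\begin{equation}\label{eq:doubling}
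\sup_{B(p,R)}\|q\|_h\leq C(g,R)\sup_{B(p,1/4)}\|q\|_h\ .
\end{equation}
The ball $B(p,1/4)$ projects to an embedded disc $V\subset S$. Choose a smooth function $\psi$ supported in $V$, with $0\leq\psi\leq C$ and with mean value $1$ on $S$. Solve $\Delta_hw=\psi-1$ on $S$, with $\min w=0$. The minimum is attained in $V$, because $\Delta_hw<0$ elsewhere. The lift of $w$ is non-negative and has bounded Laplacian, so Harnack's inequality gives $w\leq C(g,R)$ on $B(p,R)$.

Away from the zeros of $q$ we have $\Delta_h\log\|q\|_h=-2$, so
\[
\Delta_h\big(\log\|q\|_h-3w\big)=1-3\psi\ .
\]
The maximum of $\log\|q\|_h-3w$ is therefore attained in $V$. As $w\geq0$, we get $\log\|q\|_h\leq3w+\sup_V\log\|q\|_h$ on $S$, and \eqref{eq:doubling} follows.

Now suppose that the bound on the $|q|$-length fails along a sequence $(h_n,q_n,p_n)$. Move $p_n$ to a fixed point $p\in\h^2$. The bound is homogeneous in $q$, so we may rescale to have $\sup_{B(p,R_0+1)}\|q_n\|_h=1$. By \eqref{eq:doubling} and Montel's theorem, a subsequence of $q_n$ converges locally uniformly on $\h^2$ to a non-zero holomorphic differential. The limit has no zeros on some closed round annulus centred at $p$ and lying between the radii $1$ and $2$. Every path under consideration crosses this annulus, so its $|q_n|$-length is bounded below. This is a contradiction.
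\end{proof}

Let $\cN\subset T$ be the preimage of a maximal $1$-separated subset of $T/\Gamma\subset S$. Every point of $T$ is within $h$-distance $1$ of $\cN$, and $\#(\cN/\Gamma)\leq C$ by an area count. For $p,p'\in\cN$, we write $p\sim p'$ if $\cA(p)\cap\cA(p')\neq\emptyset$, and we put
\[
W(p,p')=\sigma(p)+d_I(p,p')\ .
\]

\begin{lemma}\label{lm:step}
There is a constant $A$, depending only on $g$, such that for $s=A\,\Theta(M)$ and every $p\in\cN$
\[
\sum_{p'\sim p}e^{-sW(p,p')}\leq\frac12\ .
\]
\end{lemma}
\begin{proof}
Fix $a\in\cA(p)$. The set $\cN_a=\{p'\in\cN\ |\ a\in\cA(p')\}$ consists of at most $C$ orbits of $\langle a\rangle$. To see this, write $p'=\eta p''$, with $p''$ in a fixed set of representatives of $\cN/\Gamma$. Then $\eta^{-1}a\eta\in\cA(p'')$. There are at most $C$ pairs $(p'',\eta^{-1}a\eta)$. Each of them determines the coset $\langle a\rangle\eta$, because the centraliser of $a$ is $\langle a\rangle$.

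In one such orbit, let $p'$ be a point closest to $p$ for $d_I$. By \eqref{eq:betaI},
\[
|n|\beta(a)\leq\sqrt2\,d_I(p',a^np')\leq3\,d_I(p,a^np')\qquad\text{for all }n\in\Z\ .
\]
Hence this orbit contributes at most $e^{-s\sigma(p)}\big(1+6/(s\beta(a))\big)$ to the sum.

The set $\cA(p)$ contains two non-commuting elements, so some $b\in\cA(p)$ does not commute with $a$. By \eqref{eq:betaI} and Lemma \ref{lm:scale}(1), we have $K(a,b)\leq C_1\sigma(p)$. Put $X=2+C_1\sigma(p)/\beta(a)$. The function $k\mapsto k^{-1}\log(2+k/\beta(a))$ is decreasing, so
\[
\Theta(M)\geq\frac{\log X}{C_1\sigma(p)}\ .
\]
For $A\geq\max\{2,C_1\}$, this gives $e^{-s\sigma(p)}\leq X^{-A/C_1}$ and $1/(s\beta(a))\leq X$. The contribution of the orbit is then at most $7X^{1-A/C_1}\leq7\cdot2^{1-A/C_1}$. There are at most $C$ choices of $a$ and of the orbit, so a large enough $A$ works.
\end{proof}

\begin{prop}\label{prop:upper}
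We have $\delta(I)\leq C\,\Theta(M)$.
\end{prop}
\begin{proof}
Fix $p_0\in\cN$. Given $\gamma\in\Gamma$, let $\alpha:[0,L]\to\tilde S$ be a minimising unit-speed $I$-geodesic from $p_0$ to $\gamma p_0$. We define times $t_i$ and points $p_i\in\cN$ with $d_h(\alpha(t_i),p_i)\leq1$, starting from $t_0=0$.

If $\alpha([t_i,L])\subset B(p_i,2)$, we stop and put $n=i$. Otherwise, let $t_i'$ be the first time after $t_i$ at which $\alpha$ meets $\partial B(p_i,2)$. Let $t_{i+1}$ be the first time in $[t_i',L]$ at which $\alpha$ lies in $T$; it exists because $\alpha(L)\in T$. Choose $p_{i+1}\in\cN$ within $h$-distance $1$ of $\alpha(t_{i+1})$. By Lemma \ref{lm:scale}(2),
\begin{equation}\label{eq:time}
t_{i+1}-t_i\geq c\,\sigma(p_i)\geq c\ ,
\end{equation}
so the procedure stops.

We claim that $p_i\sim p_{i+1}$. If $t_{i+1}=t_i'$, then $d_h(p_i,p_{i+1})\leq3$. A primitive element moving $p_i$ at most $R_1$ then moves $p_{i+1}$ at most $R_0$. If $t_{i+1}>t_i'$, then $\alpha([t_i',t_{i+1}))$ lies in a single component of $\tilde S\setminus T$. So one primitive element moves both $\alpha(t_i')$ and $\alpha(t_{i+1})$ at most $1$. It moves both $p_i$ and $p_{i+1}$ at most $5\leq R_0$. This proves the claim.

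By Lemma \ref{lm:scale}(1), we have $d_I(p_i,p_{i+1})\leq t_{i+1}-t_i+C\sigma(p_i)+C\sigma(p_{i+1})$. Summing and using \eqref{eq:time}, we find
\[
\sum_{i<n}W(p_i,p_{i+1})\leq C_2\,d_I(p_0,\gamma p_0)+C\max_\cN\sigma\ .
\]
The last term does not depend on $\gamma$. Since $\gamma p_0\in B(p_n,2)$, each chain $p_0\sim\dots\sim p_n$ arises from at most $C$ elements $\gamma$. Take $s$ as in Lemma \ref{lm:step}. For a constant $C'$ depending on $M$, we obtain
\[
\sum_{\gamma\in\Gamma}e^{-sC_2\,d_I(p_0,\gamma p_0)}\leq C'\sum_{n\geq0}\ \sum_{p_0\sim\dots\sim p_n}\ \prod_{i<n}e^{-sW(p_i,p_{i+1})}\leq C'\sum_{n\geq0}2^{-n}<+\infty\ .
\]
Therefore $\delta(I)\leq C_2A\,\Theta(M)$.
\end{proof}

\subsection{Degeneration along arbitrary sequences}

\begin{teo}\label{thm:coarse}
Every GHMC anti-de Sitter structure $M$ on $S\times\R$ satisfies
\[
\tfrac1{14}\min\{1,\Theta(M)\}\leq\delta(M)\leq C\min\{1,\Theta(M)\}\ .
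\]
\end{teo}
\begin{proof}
Combine Propositions \ref{prop:lower} and \ref{prop:upper} with \eqref{eq:deltaI}.
\end{proof}

\begin{oss}
The constant $C$ must depend on the genus. A Fuchsian manifold has $\delta=1$, while $\Theta$ is at most $\log3$ divided by the systole. The systole can be made arbitrarily large by passing to finite covers.
\end{oss}

\begin{cor}\label{cor:criterion}
Let $M_n$ be any sequence of GHMC anti-de Sitter structures on $S\times\R$, with length functions $\beta_n$. Then $\delta(M_n)\to0$ if and only if
\[
\inf_{ab\neq ba}\frac{\beta_n(a)+\beta_n(b)+\beta_n(ab)}{\log\big(2+1/\beta_n(a)\big)}\longrightarrow+\infty\ .
\]
\end{cor}
\begin{proof}
By Theorem \ref{thm:coarse}, $\delta(M_n)\to0$ if and only if $\Theta(M_n)\to0$. Both this condition and the one in the statement force $\inf_{ab\neq ba}K_n(a,b)\to+\infty$, because the logarithms involved are at least $\log2$. For $K\geq1$ and $\beta>0$ we have
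\[
0\leq\frac{\log(2+K/\beta)}K-\frac{\log(2+1/\beta)}K\leq\frac{\log K}K\ ,
\]
so the two conditions are equivalent.
\end{proof}

\end{document}
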